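# Identity Testing over Partially Commutative Monoids: A Trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify partially commutative monoids (pc monoids) by the cost of testing polynomial identities over them. The classification depends on two matching numbers $\mu\le\tau$ of the non-commutation graph.

For every hereditary class of graphs, the matrix dimension needed for randomized black-box testing is polynomial if $\tau$ is bounded, quasi-polynomial but not polynomial if only $\mu$ is bounded, and exponential otherwise. The upper bounds are algorithms. They apply to weighted automata and to all arithmetic circuits of polynomial degree. In the third case, identity testing of circuits is coNP-hard even when the circuit is given.

Explicitly given weighted automata can be tested faster than these black-box bounds allow. Their equivalence is decidable in randomized polynomial time whenever the graph has no induced matching of size two.

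## 1 Introduction

A pc monoid $M$ is specified by its *non-commutation graph* $G=(X,E)$: two letters commute unless they are adjacent. A disjoint union of $k$ cliques gives the monoid of $k$-tape automata. Harju and Karhumäki [12] proved that equivalence of weighted $k$-tape automata is decidable. Worrell [17] gave a randomized polynomial-time algorithm for constant $k$, by evaluating the automaton at random matrices.

Arvind, Chatterjee, Datta and Mukhopadhyay [2] extended this method to *$k$-monoids*, whose graphs are covered by $k$ cliques and stars. They asked for the complexity over general pc monoids, and pointed to large induced matchings as the obstacle to their approach. Subsequent work has concentrated on derandomization. Arvind, Chatterjee and Mukhopadhyay [3] obtained deterministic polynomial time for a constant number of tapes, and polynomial-size hitting sets are now known for noncommutative branching programs [7, 13]. To our knowledge, the published algorithms do not go beyond $k$-monoids, and no hardness result was known.

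In this paper we determine how far matrix substitution can go. Write $a\sim b$ for adjacency. Consider an independent set $\{y_1,\dots,y_m\}$ and vertices $b_1,\dots,b_m$ with $y_i\sim b_i$. This matching is

- *ordered* if $y_i\not\sim b_j$ for all $i>j$;
- *private* if $y_i\not\sim b_j$ for all $i\ne j$;
- *induced* if it is private and the $b_j$ are independent.

Let $\tau$, $\mu$ and $\nu$ be the largest sizes of such matchings, so that $\nu\le\mu\le\tau$. The number $\tau$ is the ordered matching number of Constantinescu and Varbaro [9]. The following examples separate the parameters.

| Graph on $2m$ vertices | $\nu$ | $\mu$ | $\tau$ |
|---|---|---|---|
| Complete bipartite graph $K_{m,m}$ | 1 | 1 | 1 |
| Threshold graph: the $b_j$ form a clique, and $y_i\sim b_j$ iff $i\le j$ | 1 | 1 | $m$ |
| Spider: the $b_j$ form a clique, and $y_i\sim b_j$ iff $i=j$ | 1 | $m$ | $m$ |
| Perfect matching | $m$ | $m$ | $m$ |

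An ordered matching has at most one edge in each clique or star, so a $k$-monoid has $\tau\le k$. The converse fails: covering $K_{m,m}$ takes $m$ cliques and stars.

A *random substitution of dimension $D$* is a distribution on homomorphisms $\rho$ from the monoid algebra $\mathbb F\langle M\rangle$ to matrices of order at most $D$ over an extension of $\mathbb F$. It *detects* $f$ if $\rho(f)\ne0$ with probability at least $1/2$. Every black-box test with one-sided error gives one: take the direct sum of its queries on the zero polynomial.

**Theorem 1.** Let $G$ have $n$ vertices and let $d\ge2$. In time $\mathrm{poly}(n,d,D)$ one can sample a random substitution of dimension $D$ that detects every nonzero $f\in\mathbb F\langle M\rangle$ of degree at most $d$, for each of

(a) $D=(nd)^{2^{O(\tau)}}$;

(b) $D=(nd)^{O(\mu(2\log d+3)^{\nu})}$.

Hence equivalence of weighted automata is in randomized polynomial time for bounded $\tau$, and in randomized quasi-polynomial time for bounded $\mu$. Part (a) covers all $k$-monoids, although for those the exponent $O(k)$ of [2] is better.

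Both parameters are necessary, already for products of $r$ commutators of letters. Such a product has degree $2r$ and is computed by an automaton with $3r+1$ states.

**Theorem 2.** Suppose a random substitution of dimension $D$ detects every nonzero product of at most $r$ commutators of letters.

(a) If $r\ge\mu$, then $D^2\ge2^{\mu-1}$.

(b) If $r\ge2^h-1$, then $D^2\ge\frac12\binom{\tau}{h}$.

A class $\mathcal G$ of graphs is *hereditary* if it is closed under induced subgraphs. Let $D_{\mathcal G}(n)$ be the least dimension that suffices, for each graph of $\mathcal G$ on at most $n$ vertices, to detect all nonzero polynomials of degree at most $n$.

**Corollary 3 (Trichotomy).** Let $\mathcal G$ be hereditary.

1. If $\tau$ is bounded on $\mathcal G$, then $D_{\mathcal G}(n)=n^{O(1)}$.
2. If $\mu$ is bounded and $\tau$ is not, then $n^{\Omega(\log n)}\le D_{\mathcal G}(n)\le2^{(\log n)^{O(1)}}$.
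3. If $\mu$ is unbounded, then $D_{\mathcal G}(n)\ge2^{\Omega(n)}$.

For circuits, the last boundary applies to all algorithms.

**Theorem 4.** Let $\mathcal G$ be hereditary. Consider identity testing where the input is a graph of $\mathcal G$, an arithmetic circuit and a degree bound in unary. If $\mu$ is bounded on $\mathcal G$, the problem is in randomized quasi-polynomial time, and in randomized polynomial time if $\tau$ is bounded. If $\mu$ is unbounded, it is coNP-hard over every field.

Automata behave better. The next theorem includes threshold graphs and spiders, for which Theorem 2 rules out polynomial-time black-box tests.

**Theorem 5.** Equivalence of weighted automata with $s$ states over pc monoids with $\nu\le1$ can be decided in randomized $\mathrm{poly}(n,s)$ time. More generally, if $G$ is given as a union $G_1\cup G_2$ with $\nu(G_1)\le1$ and $\tau(G_2)\le k$, randomized $(ns)^{2^{O(k)}}$ time suffices.

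**Remark 6.** We do not settle the complexity of equivalence for explicitly given automata over *all* pc monoids. The hardness in Theorem 4 uses circuits, and the case of automata over a perfect matching remains open. Theorem 2 shows that it cannot be solved efficiently by black-box matrix substitution.

**Proof Overview:** As in the noncommutative setting [4, 8], we isolate a monomial by means of a small weighted automaton. Here the automaton must give the same weight to all words that represent the same monoid element.

We locate each position of a word relative to a longest chain of non-commuting letters. The automaton only certifies that certain positions lie above or below certain others. This takes $n^{O(\mu)}$ states, and an extremal choice of monomial forces the certified information to be exact. The word then splits into blocks on which $\tau$, $\nu$ or the height is smaller, and we recurse.

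The lower bounds are dimension counts that use commutators with the letters $y_i$. For Theorem 5 we search for a test adapted to the input, keeping a spanning set of candidates in the manner of Schützenberger [16] and Raz and Shpilka [14].

Section 2 gives background and Section 3 develops the main tool. The two parts of Theorem 1 are proved in Sections 4 and 5. Section 6 contains the lower bounds, and Section 7 proves Theorem 5. One routine construction is in the appendix.

## 2 Preliminaries

**Notation:** The field $\mathbb F$ is infinite, and running times count field operations. Logarithms are to base two. We write $N(S)$ for the set of vertices with a neighbour in $S$, and $N[a]=N(a)\cup\{a\}$. For $X'\subseteq X$, the numbers $\tau(X')$ and $\nu(X')$ refer to the induced subgraph. The parameters of $G$ can be found by exhaustive search within the time bounds of Theorem 1.

**Traces:** Elements of $M$ are called *traces* [10]. We write $u\equiv v$ if two words represent the same trace. For a set $I$ of positions, $u[I]$ is the subword on $I$.

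Draw an arc $x\to x'$ between positions $x<x'$ of $u$ if $u_x\sim u_{x'}$. Write $x\leadsto x'$ if there is a directed path from $x$ to $x'$, possibly of length zero. The *height* of $u$ is the largest number of positions on a directed path. Swapping consecutive commuting letters preserves this labelled digraph. Sorting by such swaps gives the following.

**Fact 7.** Every reordering of the positions of $u$ in which all arcs point forward gives a word equivalent to $u$.

The algebra $\mathbb F\langle M\rangle$ embeds in a tensor product of free algebras [2], so it has no zero divisors.

**Automata Theory:** A weighted automaton $(\alpha,(A_a)_{a\in X},\beta)$ gives the word $u$ the weight $\alpha A_u\beta$. The coefficient of a trace is the sum of the weights of its words. Equivalence reduces to zero testing by taking the difference of two automata. We use the following length bound.

**Theorem 8 ([2]).** If an automaton with $s$ states over a pc monoid on $n$ letters recognizes a nonzero series, then some trace of length $O(n^3s^2)$ has a nonzero coefficient.

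So it suffices to test the truncation of the series at degree $d=O(n^3s^2)$. This polynomial is computed by an acyclic automaton with $s(d+1)$ states.

**Tests and Isolation:** A *test* is a map $\Phi$ from words to commutative polynomials over $\mathbb Z$ that is constant on each trace. Its *size* is the number of states of an automaton with polynomial weights that computes it. We extend $\Phi$ linearly to $\mathbb F\langle M\rangle$.

A test *isolates* a set $\mathcal F$ of traces if some monomial has coefficient $1$ in $\Phi(t)$ for one $t\in\mathcal F$, and coefficient $0$ for all other members.

**Lemma 9.** Let $\Phi$ be a test of size $D$ that isolates every nonempty set of traces of length at most $d$, and has degree $\mathrm{poly}(n,d)$ on them. Then $\Phi$ gives a random substitution of dimension $D$ that detects all nonzero polynomials of degree at most $d$.

*Proof.* For such a polynomial $f$, isolating its support shows that $\Phi(f)\ne0$. Substitute random scalars for the variables of $\Phi$. By the polynomial identity lemma [15], the value stays nonzero with probability at least $1/2$.

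Minimize the resulting automaton, which takes polynomial time [6]. In the minimal automaton the rows $\alpha A_u$ span the whole space, and so do the columns $A_v\beta$. For commuting letters $a,b$ we have $\alpha A_u(A_aA_b-A_bA_a)A_v\beta=0$ for all $u,v$, and hence $A_aA_b=A_bA_a$. Thus $a\mapsto A_a$ defines the required homomorphism. ∎

**Lemma 10.** Suppose each member $t$ of a finite nonempty set $\mathcal F$ is determined by a tuple of traces $(t^1,\dots,t^r)$. Suppose $\Phi_1,\dots,\Phi_r$ use disjoint variables, and $\Phi_i$ isolates every nonempty set of $i$-th components. Then some monomial has coefficient $1$ in $\prod_i\Phi_i(t^i)$ for one member, and $0$ for all others.

*Proof.* Isolate a first component and keep only the members that have it. Continue with the second component, and so on. Multiply the monomials found. ∎

## 3 Layouts of Words over Partially Commutative Monoids

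Let $w=w_1\cdots w_h$ be a walk in $G$, so that $w_j\sim w_{j+1}$. Suppose $u$ *contains* $w$ as a subword. Let $p_1$ be the first occurrence of $w_1$ in $u$, and let $p_{j+1}$ be the first occurrence of $w_{j+1}$ after $p_j$. Then $p_1\to\cdots\to p_h$, and commutations carry these positions along. Given $J\subseteq[h]$, call the positions $p_j$ with $j\in J$ *pivots*, and put $J^+=J\cup\{0,h+1\}$.

A set $I$ of positions is *above* $p$ if each member of $I$ receives an arc from $I\cup\{p\}$. It is *below* $p$ if each member sends an arc to $I\cup\{p\}$.

A *layout* for $(w,J)$ gives each non-pivot position $x$ two labels $\mathrm{lo}(x)<\mathrm{hi}(x)$ from $J^+$, such that for every $j\in J$:

- the non-pivots with $\mathrm{lo}=j$ form a set above $p_j$;
- the non-pivots with $\mathrm{hi}=j$ form a set below $p_j$.

The pivot $p_j$ is given the labels $(j,j)$. The *block* $B_{ij}$, for $i<j$, is the set of positions labelled $(i,j)$. The *slack* of the layout is $\sum_x(\mathrm{hi}(x)-\mathrm{lo}(x))$. Its *weight* is the monomial
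$$\mathrm{wt}=\prod_{j=1}^h z_{j,w_j}\ \prod_{j\in J}z'_j\ \prod_{x\text{ not a pivot}}\xi_{u_x,\mathrm{lo}(x),\mathrm{hi}(x)}.$$
The weight determines $w$, $J$, the slack, and the multiset of letters in each block. Commutations give weight-preserving bijections between the layouts of equivalent words.

The *true labels* of a position are
$$\mathrm{lo}^*(x)=\max\{j\in J:p_j\leadsto x\},\qquad \mathrm{hi}^*(x)=\min\{j\in J:x\leadsto p_j\},$$
with default values $0$ and $h+1$.

**Lemma 11.**

(i) The true labels form a layout. Every layout satisfies $\mathrm{lo}\le\mathrm{lo}^*$ and $\mathrm{hi}\ge\mathrm{hi}^*$. Hence the true layout is the only one of minimum slack.

(ii) Both true labels weakly increase along arcs. In particular, if $\mathrm{lo}^*(x)<\mathrm{lo}^*(x')$ and $\mathrm{hi}^*(x')<\mathrm{hi}^*(x)$, then $u_x\not\sim u_{x'}$.

(iii) If $u$ has height $h$, then in the true layout each block $B_{j,j+1}$ is empty and each block $B_{j-1,j+1}$ contains no arc.

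*Proof.* Part (ii) is immediate from the definition. For (i), let $x$ be a non-pivot with $\mathrm{lo}^*(x)=j\in J$. Its predecessor on a path from $p_j$ also has $\mathrm{lo}^*=j$, so it is $p_j$ or a non-pivot with this label. The argument for $\mathrm{hi}^*$ is symmetric. Conversely, in any layout, $\mathrm{lo}(x)=j\in J$ implies $p_j\leadsto x$ by following arcs backwards, and similarly for $\mathrm{hi}$.

For (iii), a position of $B_{j,j+1}$ could be inserted into the path $p_1,\dots,p_h$. An arc in $B_{j-1,j+1}$ could replace $p_j$. Either would give a longer path. ∎

By (ii) and Fact 7, we may sort the positions lexicographically by their true labels. So a trace is determined by $w$, $J$ and the traces of its true blocks.

Next we show that layouts can be checked with few states. Call a word *connected* if every letter after the first is adjacent to an earlier letter. A set $I$ is above $p$ exactly when $u[I\cup\{p\}]$ is connected and starts at $p$. The count of neighbourhoods in the next proof is of a kind familiar from graph width parameters [5].

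**Lemma 12.** The connected words are recognized by an unambiguous automaton with at most $2(n+1)^{2\mu}$ states, which can be constructed in time $n^{O(\mu+1)}$.

*Proof.* Consider pairs $(Y,Z)$ in which $Y$ is a maximal independent set and $Z=Y\cap N(S)$ for some $S\subseteq X$.

Choose a minimal $Y_0\subseteq Y$ with $N(Y_0)=N(Y)$. Each vertex of $Y_0$ has a neighbour that is adjacent to no other vertex of $Y_0$, so $|Y_0|\le\mu$. Moreover $Y=X\setminus N(Y_0)$. Similarly, choose $S$ minimal for the given $Z$. Each vertex of $S$ has a neighbour in $Y$ that is adjacent to no other vertex of $S$, so $|S|\le\mu$. Hence there are at most $(n+1)^{2\mu}$ pairs, and we can list them.

The states are these pairs, with a bit that records whether a letter has been read. Let $e(Y',a)$ be the maximal independent set obtained by greedily extending $\{a\}\cup(Y'\setminus N(a))$. There is a transition on $a$ from $(Y,Z)$ to $(Y',Z')$ if
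$$Y=e(Y',a),\qquad Z'=Y'\cap(Z\cup N(a)),$$
and either $a\in Z$ or $a$ is the first letter. Initial states have $Z=\emptyset$. Final states have $Y=Y^*$, for one fixed maximal independent set $Y^*$.

On input $a_1\cdots a_r$, the sets $Y_j$ of an accepting run are determined from right to left. The sets $Z_j$ are then determined from left to right. So there is at most one accepting run. Since $Y_{j+1}\setminus N(a_j)\subseteq Y_j$, induction gives $Z_j=Y_j\cap N(\{a_1,\dots,a_{j-1}\})$. As $a_j\in Y_j$, the condition $a_j\in Z_j$ says exactly that $a_j$ has an earlier neighbour. ∎

A layout is *short* if, for every $x$, at most four elements of $J$ lie strictly between $\mathrm{lo}(x)$ and $\mathrm{hi}(x)$.

**Lemma 13.** There is an automaton with $(nd)^{O(\mu+1)}$ states whose accepting runs on $u$ correspond bijectively to the choices of a walk $w$ contained in $u$ with $1\le|w|\le2d$, a set $J$, and a short layout. The weight of the run is $\mathrm{wt}$. Each transition determines the labels of the position that it reads.

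The proof is in the appendix.

## 4 Polynomial Dimension for Bounded Ordered Matching Number

We prove Theorem 1(a) by induction on $\tau$, using the following observation.

**Lemma 14.** If $a\in X'$ has a neighbour in $X'$, then $\tau(X'\setminus N(a))\le\tau(X')-1$.

*Proof.* Take an ordered matching in $X'\setminus N(a)$. It does not use $a$, which is isolated there. Append $y_{m+1}=a$, with any neighbour of $a$ as $b_{m+1}$. ∎

Let $\Psi_0(u)=\prod_x\lambda_{u_x}$ be the commutative image of $u$. For $k\ge1$ define
$$\Psi'_k(u)=[u=\varepsilon]+\sum_{w,\,J,\text{ short layout}}\mathrm{wt}\cdot\prod_{i<j}\Psi^{(i,j)}_{k-1}(u[B_{ij}]),$$
$$\Psi_k(u)=\sum_{I}\ \prod_{x\notin I}\lambda_{u_x}\cdot\Psi'_k(u[I]).$$
Here $1\le|w|\le d$, and $I$ ranges over all sets of positions. Superscripts denote copies in fresh variables. By induction these maps are tests, and they have value $1$ on the empty word $\varepsilon$.

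**Lemma 15.** If $\tau(X')\le k$, then $\Psi_k$ isolates every nonempty set $\mathcal F$ of traces over $X'$ of length at most $d$.

*Proof.* If $k=0$, all letters of $X'$ commute and the claim is clear. Let $k\ge1$.

*Removing isolated letters.* Let $X_0$ be the set of isolated vertices of $G[X']$, and let $X_1=X'\setminus X_0$. Each member factors uniquely as $t't''$, with $t'$ over $X_0$ and $t''$ over $X_1$. Fix a longest factor $t'$ that occurs. In $\Psi_k(t)$, the coefficient of its $\lambda$-monomial is $\Psi'_k(t'')$ if $t$ has this factor, and is zero otherwise. So it suffices to show that $\Psi'_k$ isolates a set $\mathcal F$ of traces over $X_1$. We may assume $\mathcal F\ne\{\varepsilon\}$.

*Choosing the pivots.* Let $h$ be the greatest height in $\mathcal F$, and fix a walk $w$ of length $h$ contained in some member. Call a sequence $1=j_1<\dots<j_r=h$ *admissible* for a member containing $w$ if, for all $e<r$ and all positions $x$,
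$$p_{j_e}\leadsto x\quad\text{or}\quad x\leadsto p_{j_{e+1}+1}.\tag{1}$$
The second alternative holds by convention when $j_{e+1}=h$. So the sequence $(1,h)$, or $(1)$ if $h=1$, is always admissible.

Choose the lexicographically first sequence that is admissible for some member. Let $\mathcal F'$ be the set of members for which it is admissible, and put $J=\{j_e,j_e+1:e\le r\}\cap[h]$. Condition (1) then reads
$$\mathrm{lo}^*(x)\ge j_e\quad\text{or}\quad\mathrm{hi}^*(x)\le j_{e+1}+1.\tag{2}$$
Choose $t_0\in\mathcal F'$ whose true layout has minimum slack, and let $\omega$ be the weight of that layout.

This layout is short. Indeed, a non-pivot $x$ has $\mathrm{lo}^*(x)<h$ by Lemma 11(iii). Let $e$ be least with $j_e>\mathrm{lo}^*(x)$. By (2), the elements of $J$ strictly between the labels of $x$ are among $j_{e-1}+1$, $j_e$, $j_e+1$ and $j_{e+1}$.

*Every layout of weight $\omega$ is true.* Suppose $t\in\mathcal F$ has such a layout. Its label pairs are those of $t_0$, so they satisfy (2). By Lemma 11(i), the true labels of $t$ also satisfy (2), and so $t\in\mathcal F'$. The choice of $t_0$ and Lemma 11(i) now force the layout to be the true one. Let $\mathcal F_0$ be the set of members whose true layout has weight $\omega$.

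*Each block has smaller $\tau$.* We claim that each nonempty block $B_{ij}$ of $t_0$ uses only letters of $X_1\setminus N(a)$, for some $a\in X_1$. If an element $q$ of $J$ lies strictly between $i$ and $j$, take $a=w_q$ and apply Lemma 11(ii).

Otherwise $i$ and $j$ are consecutive in $J^+$, and $j>i+1$ by Lemma 11(iii). Hence $i=j_e+1$ and $j=j_{e+1}$ for some $e$. The sequence $j_1,\dots,j_e,j_{e+1}-1,h$ is lexicographically earlier than the chosen one, so it is not admissible for $t_0$. Only its $e$-th condition can fail. Thus some position $x$ has $\mathrm{lo}^*(x)<j_e<i$ and $\mathrm{hi}^*(x)>j$. By Lemma 11(ii), we can take $a$ to be the letter at $x$.

*Conclusion.* The weight $\omega$ fixes the letters in each block, so the claim holds for all of $\mathcal F_0$ with the same letters $a$. Every $a\in X_1$ has a neighbour in $X_1$. By Lemma 14 and induction, $\Psi_{k-1}$ isolates every nonempty set of traces that occur as a given block.

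Members of $\mathcal F_0$ are determined by their blocks, so Lemma 10 supplies a monomial $\omega'$. Then $\omega\omega'$ has coefficient $1$ in $\Psi'_k(t)$ for one $t\in\mathcal F$, and $0$ for all others. ∎

*Proof of Theorem 1(a).* In any layout, the positions of $B_{ij}$ lie after $p_i$ and before $p_j$, where $p_0$ and $p_{h+1}$ denote the two ends of the word. Run the automaton of Lemma 13. For each pair $i<j$ in $J^+$ with at most four elements of $J$ between them, start the automaton for $\Psi^{(i,j)}_{k-1}$ at $p_i$. Feed it the positions of $B_{ij}$, and stop it at $p_j$, multiplying by its initial and final weights.

At most $1+2+3+4+5=15$ of these automata are active at any time. One further state accounts for the empty word. To pass from $\Psi'_k$ to $\Psi_k$, add a loop of weight $\lambda_a$ on each letter $a$ at every state.

The sizes therefore satisfy $S_0=1$ and $S_k\le(nd)^{O(\mu+1)}S_{k-1}^{15}$. Since $\mu\le\tau$, we get $S_\tau\le(nd)^{2^{O(\tau)}}$. The degree of $\Psi_k(u)$ is $O((k+1)|u|)$. After scalars are chosen for the variables, the recursive construction takes time polynomial in $n$, $d$ and the size bound. Lemmas 9 and 15 complete the proof. ∎

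## 5 Quasi-Polynomial Dimension for Bounded Private Matching Number

When $\tau$ is unbounded, we split the word at the middle of a longest path. For a walk $w$ of length $h$, let $m=\lceil h/2\rceil$ and $J_w=\{m-1,m,m+1\}\cap[h]$. Every layout for $(w,J_w)$ is short. It divides the positions other than $p_m$ into five sets:

- $L$, with $\mathrm{hi}\le m$;
- $U$, with $\mathrm{lo}\ge m$;
- $A$, with $\mathrm{lo}=m-1$ and $\mathrm{hi}=m+1$;
- $B$, with $\mathrm{lo}<m-1$ and $\mathrm{hi}=m+1$;
- $C$, with $\mathrm{lo}<m$ and $\mathrm{hi}>m+1$.

Let $\Phi_{0,\ell}$ and $\Phi_{k,0}$ be the commutative image. For $k,\ell\ge1$ define the test
$$\Phi_{k,\ell}(u)=[u=\varepsilon]+\sum\mathrm{wt}\cdot\Phi^{(1)}_{k,\ell-1}(u[L])\,\Phi^{(2)}_{k,\ell-1}(u[U])\,\Phi^{(3)}_{k-1,\ell}(u[B])\,\Phi^{(4)}_{k-1,\ell}(u[C]).$$
The sum is over walks $w$ contained in $u$ with $1\le|w|<2^\ell$, and over layouts for $(w,J_w)$.

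**Lemma 16.** If $\nu(X')\le k$, then $\Phi_{k,\ell}$ isolates every finite nonempty set $\mathcal F$ of traces over $X'$ of height less than $2^\ell$.

*Proof.* We use induction on $k+\ell$. The cases $k=0$, $\ell=0$ and $\mathcal F=\{\varepsilon\}$ are clear. Otherwise let $h$ be the greatest height in $\mathcal F$, and fix a walk $w$ of length $h$ contained in some member.

Among the members containing $w$, take one whose true layout for $(w,J_w)$ has minimum slack. Let $\omega$ be its weight. By Lemma 11(i), every layout of weight $\omega$ of a member is true. Let $\mathcal F_0$ be the set of members that have such a layout.

For a word $u$ representing a member of $\mathcal F_0$, Lemma 11(ii) and Fact 7 give
$$u\equiv u[L]\,u[B]\,u[A]\,u[C]\,w_m\,u[U].$$
We examine the factors in turn.

- By Lemma 11(iii), $A$ contains no arc. So the trace of $u[A]$ is determined by $\omega$.
- A path in $L$ can be continued to $p_m,\dots,p_h$. So $u[L]$ has height at most $m-1$. Likewise $u[U]$ has height at most $h-m$. Both heights are less than $2^{\ell-1}$.
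- If $B$ is nonempty, then $m\ge2$, and by Lemma 11(ii) its letters lie in $X'\setminus N(\{w_{m-1},w_m\})$. An induced matching in this set extends by the edge $w_{m-1}w_m$. So the set has $\nu\le k-1$.
- The same argument applies to $C$, with the edge $w_mw_{m+1}$.

Thus a member of $\mathcal F_0$ is determined by its factors on $L,U,B,C$, and the induction hypothesis applies to each of them. Multiply $\omega$ by the monomial from Lemma 10. ∎

*Proof of Theorem 1(b).* Take $k=\nu$ and $\ell=\lfloor\log d\rfloor+1$. Use the automaton of Lemma 13, restricted to $J=J_w$ and to walks of the allowed length, together with automata for the four factors. All of $L$ precedes $p_m$ and all of $U$ follows it. So only one of the first two automata is active at a time. The sizes satisfy
$$S(k,\ell)\le K\cdot S(k,\ell-1)\,S(k-1,\ell)^2,\qquad K=(nd)^{O(\mu)}.$$
Hence $S\le K^{\sigma}$, where $\sigma(k,\ell)=1+\sigma(k,\ell-1)+2\sigma(k-1,\ell)$ and $\sigma=0$ if $k\ell=0$.

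Summing over $\ell$ gives $\sigma(k,\ell)\le\ell\,(1+2\sigma(k-1,\ell))$. It follows that $1+2\sigma(k,\ell)\le(2\ell+1)^k$, which is the claimed size bound. The degree of $\Phi_{k,\ell}(u)$ is $O((k+\ell)|u|)$, and the construction takes time polynomial in $n$, $d$ and the size bound. Lemmas 9 and 16 complete the proof. ∎

## 6 Lower Bounds for Identity Testing

Write $[y,b]=yb-by$. Products of commutators of adjacent letters are nonzero, since $\mathbb F\langle M\rangle$ has no zero divisors. In both parts of Theorem 2 we give a family of such products, and show that any single $\rho$ is nonzero on at most $D^2$ of them. Averaging over $\rho$ then gives the stated bound.

*Proof of Theorem 2(a).* Take a private matching of size $\mu$. The maps $\delta_i(g)=[y_i,g]$ are commuting derivations. Each $\delta_i$ vanishes on all $y_j$, and on $b_j$ for $j\ne i$.

For $S\subseteq[\mu]$ let $b_S=\prod_{i\in S}b_i$ and $f_S=\prod_{i\in S}[y_i,b_i]$, with the factors in increasing order. Put $\delta_S=\prod_{i\in S}\delta_i$. Then $\delta_S(b_S)=f_S$, and $\delta_S(b_T)=0$ unless $S\subseteq T$.

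We claim that the matrices $\rho(b_S)$ with $\rho(f_S)\ne0$ are linearly independent. Given a relation among them, choose an inclusion-maximal $S$ with a nonzero coefficient. Taking commutators with $\rho(y_i)$ for all $i\in S$ gives $\rho(f_S)=0$, a contradiction. So there are at most $D^2$ such sets, out of $2^\mu$. ∎

The next count is an algebraic analogue of order shattering [1].

*Proof of Theorem 2(b).* Take an ordered matching of size $\tau$. Define $f_\emptyset=1$ and
$$f_{S\cup\{j\}}=f_S\,[y_j,b_j]\,f_S\qquad\text{for }S\subseteq[j-1].$$
Thus $f_S$ is a product of $2^{|S|}-1$ commutators. Fix $\rho$, and identify elements with their images. Let $Z_j$ be the commutative unital matrix algebra generated by $y_{j+1},\dots,y_\tau$, and put
$$e_j=\sum_{S\subseteq[j]}\dim(Z_jf_S).$$
Then $e_0\le D^2$, while $e_\tau$ is the number of sets $S$ with $\rho(f_S)\ne0$. We show that $e_{j-1}\ge e_j$.

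Fix $S\subseteq[j-1]$ and write $f=f_S$. The algebra $Z_j$ commutes with $f$, $y_j$ and $b_j$, and $y_j$ commutes with $f$. Let $Q=\{z\in Z_j:zy_jf\in Z_jf\}$. Then
$$\dim(Z_{j-1}f)\ \ge\ \dim(Z_jf+Z_jy_jf)\ =\ \dim(Z_jf)+\dim(Z_j/Q).$$
If $z\in Q$, say $zy_jf=z'f$ with $z'\in Z_j$, then
$$z\,f[y_j,b_j]f=(zy_jf)\,b_jf-fb_j\,(zy_jf)=z'fb_jf-fb_jz'f=0.$$
So $\dim(Z_j/Q)\ge\dim(Z_jf_{S\cup\{j\}})$. Summing over $S$ gives $e_{j-1}\ge e_j$. Hence $e_\tau\le D^2$, and we apply this to the $\binom\tau h$ sets of size $h$. ∎

*Proof of Corollary 3.* The upper bounds follow from Theorem 1, since $\nu\le\mu$. If $\tau$ or $\mu$ is unbounded on $\mathcal G$, then by heredity $\mathcal G$ contains a graph on $2m$ vertices on which that parameter equals $m=\lfloor n/2\rfloor$. Apply Theorem 2, taking $h=\lfloor\frac12\log n\rfloor$ in part (b). ∎

*Proof of Theorem 4.* The algorithms evaluate the circuit at a substitution from Theorem 1.

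Suppose $\mu$ is unbounded. Apply Ramsey's theorem to the vertices $b_j$ of large private matchings. It shows that $\mathcal G$ contains all perfect matchings or all spiders. So for any $m$ we can write down a graph of $\mathcal G$ with a private matching of size $m$.

We reduce from Exact Cover by 3-Sets, which is NP-complete [11]. Let $S_1,\dots,S_q$ be three-element subsets of $[r]$, where $3$ divides $r$. Take $m=r+q$, and with the notation of the proof of Theorem 2(a) put
$$g=\sum_{\substack{I\subseteq[q]\\|I|=r/3}}\ \prod_{j\in I}y_{r+j}\,b_{S_j},\qquad f=\delta_1\cdots\delta_r(g).$$
The products are taken in increasing order of $j$. The usual recurrence for elementary symmetric polynomials computes $g$ with $O(qr)$ gates. Each $\delta_i$ adds a constant number of gates, and $f$ has degree at most $3r$.

The term of $I$ contains exactly $r$ letters $b_i$. If one of $b_1,\dots,b_r$ is missing, the derivations annihilate the term. Otherwise $I$ is an exact cover, and the term becomes $\prod_{j\in I}y_{r+j}$ times a product of commutators, which is nonzero. Different sets $I$ use different sets of letters $y_{r+j}$, so these terms cannot cancel. Thus $f=0$ exactly when there is no exact cover. ∎

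## 7 Zero Testing of Weighted Automata over Monoids with $\nu\le1$

Throughout this section $\nu\le1$. Equivalently, for any two edges, some endpoint of one is adjacent to some endpoint of the other. By Theorem 8, we must test a polynomial $f$ of degree at most $d$, given by an acyclic automaton $(\alpha,(A_a),\beta)$ with $s'=s(d+1)$ states.

For a word $T$, define the test
$$\varphi_T(u)=\sum_{I:\ u[I]\equiv T}\ \prod_{x\notin I}\lambda_{u_x,\,e(x)}.$$
Here $e(x)$ is the vector that counts, for each letter $c\in N[u_x]$, the positions of $I$ before $x$ that carry $c$. This sum is unchanged by commutations.

Call $T$ *narrow* if $i\leadsto j$ for all its positions with $j-i\ge8$. It suffices to check this for $8\le j-i\le15$. So narrowness depends only on the factors of length at most $16$.

**Lemma 17.** If $f\ne0$, then $\varphi_T(f)\ne0$ for some narrow word $T$ of length at most $d$.

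*Proof.* Let $h$ be the greatest height in the support of $f$. Choose a word $u$ of that height in the support, with a path $p_1\to\cdots\to p_h$ carrying letters $w_1,\dots,w_h$. For a position $x$ off the path, let
$$l(x)=\max\{j:p_j\to x\},\qquad r(x)=\min\{j:x\to p_j\},$$
with default values $0$ and $h+1$. The letter at $x$ is not adjacent to $w_j$ when $l(x)<j<r(x)$. Since the path is longest,
$$r(x)-l(x)\ge2,\qquad\text{and}\qquad r(x')-l(x)\ge3\ \text{ if }x\to x'.\tag{3}$$

*Choice of $T$.* For $j<h$ let $S_j$ be the set of off-path positions with $(l,r)=(j-1,j+1)$. By (3), its letters form an independent set. The set $Y_j=X\setminus N(\{w_j,w_{j+1}\})$ is also independent, since $\nu\le1$.

The sets $N(u_x)\cap Y_j$ for $x\in S_j$ are totally ordered by inclusion, because two incomparable ones would give an induced matching of size two. If $S_j\ne\emptyset$, choose $x_j\in S_j$ for which this set is largest. Let $I$ consist of all $p_j$ and $x_j$, and put $T=u[I]$.

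Assign level $j$ to $p_j$ and $x_j$. Two positions whose levels differ by at least two are joined by a path inside $I$. So if two positions of $T$ are not joined, their levels lie in some $\{j,j+1\}$, and all positions between them have levels from $j-1$ to $j+2$. These levels hold at most eight positions. Hence $T$ is narrow.

*Isolation.* Suppose a word $u'$ in the support of $f$ and a set $I'$ with $u'[I']\equiv T$ give the same monomial as $(u,I)$. For each letter, identify its $i$-th occurrences in $u$ and $u'$.

The vectors $e(x)$ weakly increase along the unselected occurrences of a letter, so the monomial determines their sequence. The coordinate for that letter determines how these occurrences interleave with the selected ones. Thus $I'$ is identified with $I$, and every arc with an endpoint in $I$ has the same direction in both words.

Suppose some other arc is $x\to x'$ in one word and $x'\to x$ in the other. The values of $l$ and $r$ agree in the two words, and (3) holds in both. Put $l_0=\max(l(x),l(x'))$ and $r_0=\min(r(x),r(x'))$, so that $r_0-l_0\ge2$.

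If $r_0-l_0\ge3$, then neither of the letters at $x$ and $x'$ is adjacent to $w_{l_0+1}$ or $w_{l_0+2}$. This contradicts $\nu\le1$. So $r_0-l_0=2$. By (3), both values are attained by the same position, say $x$. With $j=l_0+1$ we obtain $x\in S_j$, $l(x')\le j-2$ and $r(x')\ge j+2$.

The letter at $x'$ therefore lies in $Y_j$. By the choice of $x_j$, it is adjacent to the letter at $x_j$, and the arc between them has the same direction in both words. So one of the two words has a path $x\to x'\to x_j$ or $x_j\to x'\to x$. Replacing $p_j$ by this path gives height at least $h+2$, a contradiction.

All arcs thus agree, and $u'\equiv u$ by Fact 7. Since $I'$ is also determined, the coefficient of our monomial in $\varphi_T(f)$ equals the coefficient of $u$ in $f$. ∎

There are exponentially many narrow words, so we must search among them. An *ideal* of $T$ is a set of positions that contains, with each position, all earlier ones whose letter is equal or adjacent to its own. Words equivalent to $T$ correspond bijectively to maximal chains of ideals.

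For an ideal $P$, let $e(a,P)$ count the letters of $N[a]$ in $T[P]$. Put
$$R_P=\Big(\mathrm{Id}-\sum_a\lambda_{a,e(a,P)}A_a\Big)^{-1},$$
which is a matrix of polynomials because the automaton is acyclic. Define row vectors
$$v_\emptyset=\alpha R_\emptyset,\qquad v_P=\sum_{j}v_{P\setminus\{j\}}\,A_{T_j}R_P,\tag{4}$$
where $j$ ranges over the elements of $P$ for which $P\setminus\{j\}$ is an ideal. Then $\varphi_T(f)=v_{[|T|]}\beta$.

If $T$ is narrow, every ideal of size $i$ contains $[i-8]$ and is contained in $[i+8]$. So there are at most $2^{16}$ ideals of each size, and (4) can be evaluated in polynomial time.

Now let $T$ be narrow of length $m\ge16$. Call its last $16$ letters its *window* $\sigma$. The ideals of size $m-8$ are the sets $[m-16]\cup P'$, where $P'$ is an ideal of size $8$ in the window. Concatenate their vectors $v_P$ into one vector $V_T$. Its length is at most $\Delta=2^{16}s'$, and its coordinates are indexed in a way that depends only on $\sigma$.

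Rename the variables by subtracting from each count vector the letter counts of the first $m-16$ letters of $T$. Call a variable *live* if its new count vector is nonnegative, and *dead* otherwise. Let $\mathbb K$ be the field of rational functions in the live variables. Regard $V_T$ as a polynomial in the dead variables, and let $E_T$ be the $\mathbb K$-span of its coefficient vectors.

**Lemma 18.** Let $T$ and the words of a set $W$ be narrow, with the same length and window, and suppose $E_T\subseteq\sum_{T'\in W}E_{T'}$. If $TS$ is narrow and $\varphi_{TS}(f)\ne0$, then for some $T'\in W$ the word $T'S$ is narrow and $\varphi_{T'S}(f)\ne0$.

*Proof.* Each $T'S$ is narrow, since its factors of length $16$ lie in $T'$ or in $\sigma S$. Every maximal chain of ideals passes through exactly one ideal of size $m-8$, and all ideals from there on contain $[m-16]$.

So, after renaming, (4) gives $\varphi_{TS}(f)=V_T\Theta$, where the column vector $\Theta$ depends only on $\sigma$ and $S$ and involves only live variables. The same $\Theta$ serves for each $T'$. Finally, $V_T\Theta=0$ holds exactly when $\Theta$ annihilates $E_T$. ∎

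*Proof of Theorem 5.* Let $W_{16}$ be the set of all narrow words of length $16$. Given $W_m$, form all narrow one-letter extensions of its words and group them by window. From each group keep at most $\Delta$ words whose spaces $E_T$ have the same sum as those of the whole group. The kept words form $W_{m+1}$, so $|W_{m+1}|\le n^{16}\Delta$.

To make this selection, form a matrix with $\Delta$ copies of the row $V_T$ for each word of the group. Use common live variables, and fresh dead variables in every row. The copies of $V_T$ span $E_T$ over the extended field, because a fresh copy lies outside any proper subspace of $E_T$ spanned by earlier copies.

Substitute random scalars, choose a row basis, and keep the words that own a chosen row. The substitution preserves the rank unless it annihilates one fixed minor of degree at most $\Delta d$. When the rank is preserved, the chosen rows also form a basis of the symbolic matrix, so the selection is correct. By [15], drawing scalars from a set of polynomial size makes all selections correct with high probability.

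Finally, evaluate $\varphi_T(f)$ at a random point for all narrow $T$ of length less than $16$, and for all $T\in W_m$ with $m\le d$. Report that $f\ne0$ if some value is nonzero.

If $f=0$, all values vanish. If $f\ne0$, let $T^*$ be the word from Lemma 17. If $|T^*|<16$, it is tested directly. Otherwise Lemma 18 shows by induction that, for each $m$ from $16$ to $|T^*|$, some $T\in W_m$ has a narrow extension $TS$ of length $|T^*|$ with $\varphi_{TS}(f)\ne0$. At $m=|T^*|$ this gives a tested word with $\varphi_T(f)\ne0$. This proves the first statement.

For the second, take $G_1$ and $G_2$ on the full vertex set $X$, with monoids $M_1$ and $M_2$. By Fact 7, the natural map $M\to M_1\times M_2$ is injective. Write $f=\sum_{t\in M_1}t\otimes f_t$ with $f_t\in\mathbb F\langle M_2\rangle$.

Sample $\rho$ for $M_2$ by Theorem 1(a). If $f\ne0$, then with probability at least $1/2$ the matrix $\sum_t\rho(f_t)\,t$ is nonzero. Each of its entries is computed over $M_1$ by an acyclic automaton with transition matrices $A_a\otimes\rho(a)$. Apply the algorithm above to each entry. ∎

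## A The Proof of Lemma 13

The automaton has three components.

*The walk.* The automaton guesses $h$ and $w_1$ at the start. It stores the number $j$ of positions $p_1,\dots,p_j$ seen so far, and the awaited letter $w_{j+1}$. It must take the first occurrence of that letter as $p_{j+1}$. If $j+1<h$, it then guesses a neighbour $w_{j+2}$. It accepts only when $j=h$.

*The labels.* The automaton stores the five nearest elements of $J^+$ on each side of the current position, or all of them if there are fewer. It guesses the initial ones at the start, and guesses the next one on the right whenever it passes a pivot.

For each non-pivot it guesses $\mathrm{lo}$ from the left list and $\mathrm{hi}$ from the right list, with at most four elements of $J$ strictly between them. No short layout is lost, because in every layout the position $x$ lies between $p_{\mathrm{lo}(x)}$ and $p_{\mathrm{hi}(x)}$.

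*The conditions.* For each $j\in J$ in the left list, a copy of the automaton of Lemma 12 reads $p_j$ and then the positions with $\mathrm{lo}=j$. It must accept when $j$ leaves the list or the word ends. For each $j\in J$ in the right list, a copy of the reversed automaton reads the positions with $\mathrm{hi}=j$ and then $p_j$, at which point it must accept. At most ten copies are active at a time, and all are unambiguous.

Every guess is determined by $w$, $J$ and the layout, so these choices correspond bijectively to accepting runs. Each factor of $\mathrm{wt}$ is placed on the transition that reads the corresponding position. The number of states is $\mathrm{poly}(n,d)\cdot(n+1)^{20\mu}$. ∎
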